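\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle {#1} \rangle}
\renewcommand{\O}{{\cal O}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{Reading out a Josephson-ring condensate without quasiparticle noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the readout of the two-state system formed by persistent currents of a Bose gas in a ring with a weak link. Solenov and Mozyrsky found that quasiparticles limit the signal-to-noise ratio (SNR) of this measurement to $7.84\,\eta\,\delta\phi^2$, where $\eta$ is the Tonks parameter and $\delta\phi$ is the phase separation of the two states. We show that this limit is not fundamental. If the link is cut and the density is imaged after sound has covered half of the ring, the phase is obtained with no added noise within hydrodynamic theory, at any interaction strength. For a large number $N$ of weakly interacting atoms and ideal counting, the residual noise gives $\mathrm{SNR}\simeq(16/3)N\eta\,\delta\phi^2$. We also prove that, in the hydrodynamic theory, the same image attains the smallest single-shot error of any phase measurement, and we bound this error from both sides in terms of the tunnel splitting.
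\end{abstract}

\maketitle

Superpositions of macroscopically distinct flows have long been sought in cold-atom physics \cite{Hallwood,Aghamalyan,Review}. A natural setting is a Bose-Einstein condensate (BEC) in a ring with a rotating weak link, where the phase $\phi$ across the link moves in a double-well potential \cite{SM,SM2}. Such a qubit is useful only if its two currents can be told apart in a single run. Solenov and Mozyrsky \cite{SM} examined the density at the center of a time-of-flight (TOF) image. They divided the squared difference of the signals from the two wells by the variance of the signal at fixed $\phi$, and obtained
\begin{equation}\label{eq:old}
\mathrm{SNR}_{\rm TOF}\simeq 7.84\,\eta\,\delta\phi^2 .
\end{equation}
Here $\delta\phi$ is the distance between the wells and $\eta$, typically $10$--$100$, is the Tonks parameter. The noise comes from atoms outside the condensate, and Eq.~(\ref{eq:old}) was interpreted as a fundamental many-body limit on phase measurements. Other detectors have since been developed, based on interference with a reference cloud \cite{Eckel,Corman,Mathew} or on the Doppler shift of phonons \cite{Kumar}. Their analysis is largely at the mean-field level, while the quantum treatment of Ref.~\cite{Haug} is numerical and concerns averaged correlations of a few atoms. To our knowledge, none of these works improves on Eq.~(\ref{eq:old}).

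In this paper we construct a readout that exceeds Eq.~(\ref{eq:old}) by a factor of order $N$, the number of atoms. We first identify the operator that plays the role of $\phi$ and show that it can be transferred exactly to the density profile. We then derive a microscopic identity for the error of this transfer and evaluate it in Bogoliubov theory. Lastly we determine what does limit single-shot discrimination of the two currents. The rotation of phonon quadratures, on which the method rests, has been used before to reconstruct ensemble correlations \cite{Gluza}, and projective measurement of the relative phase of two parallel gases was analyzed in Ref.~\cite{Essler}. Here we exploit the fact that in a cut ring one and the same waiting time converts every mode coupled to the qubit.

Our system consists of $N$ bosons on a thin ring of length $L$ and density $\rho=N/L$. In the frame of a barrier $V$ rotating at frequency $\Omega$, and with $\hbar=1$,
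\begin{equation}\label{eq:H}
\hat H=\sum_{l}\Big[\frac{(p_l-\phi_0/L)^2}{2m}+V(x_l)\Big]
+\frac{\lambda}{2}\sum_{l\neq l'}\delta(x_l-x_{l'}),
\end{equation}
where $\phi_0=mL^2\Omega/2\pi$. We work at the degeneracy point $\phi_0=\pi$. We use the coordinate $y=x/L\in[-\frac12,\frac12]$, with the barrier at the ends, and move $\phi_0$ into the junction by a gauge transformation. At long wavelengths Eq.~(\ref{eq:H}) reduces to the standard hydrodynamic Hamiltonian \cite{Haldane,HG,SM2}
\begin{equation}\label{eq:hyd}
\hat H_{\rm h}=\frac{c}{2L}\int dy\Big[\eta\,\theta'^2+\frac{n^2}{\eta}\Big]+E_\J\cos\vartheta .
\end{equation}
The phase $\theta$ and the excess number of atoms per unit $y$ obey $[n(y),\theta(y')]=i\delta(y-y')$, and $\vartheta=\theta(\frac12)-\theta(-\frac12)$. Further, $c$ is the sound velocity and $\eta=\rho/mc$. At weak coupling $mc^2=\lambda\rho$, and $\eta$ is the parameter of Eq.~(\ref{eq:old}). The healing length $\xi=1/mc$ satisfies $\xi/L=\eta/N$, and we assume $\xi\ll L$. A double well forms when $\alpha=mL^2E_\J/N$ exceeds unity.

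In Ref.~\cite{SM} the variable $\phi$ is the slope of a linear phase profile. The corresponding operator and its conjugate are
\begin{equation}\label{eq:Q}
Q=12\int dy\,y\,\theta,\qquad X=\int dy\,y\,n,\qquad [X,Q]=i .
\end{equation}
To see this, write $\theta=Qy+\theta_\perp$ and $n=12Xy+n_\perp$, with $\theta_\perp$ and $n_\perp$ orthogonal to $y$. The $n^2$ term of Eq.~(\ref{eq:hyd}) separates exactly and contributes $X^2/2M$, where $M=\eta L/12c$. For $\theta_\perp=0$ the other terms give $E(Q)=NQ^2/2mL^2+E_\J\cos Q$. At weak coupling $1/2M=6\lambda/L$, so we recover the effective Hamiltonian of Ref.~\cite{SM} with $\phi=\pi+Q$. Moreover, Eq.~(\ref{eq:hyd}) implies $M\ddot Q=-E'(\vartheta)$, whose linear part vanishes at $\alpha=1$. Thus $Q$ is the soft mode from which the double well develops.

The origin of Eq.~(\ref{eq:old}) is now apparent. The central TOF density is proportional to $|\int dy\,e^{i\pi y+i\theta}|^2$, and its linear variation is proportional to $\int dy\,\theta\sin\pi y$. This functional contains $\theta_\perp$, whose zero-point variance is of order $1/\eta$. (The numerical factor depends on the boundary conditions adopted for the phonons, but the scaling does not.) Since $Q$ commutes with $\theta_\perp$ and $n_\perp$, nothing forbids a detector that responds to $Q$ alone.

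Such a detector works as follows. At $t=0$ we raise the barrier until it is impenetrable, leaving its rotation unchanged. We then wait for the time
\begin{equation}
T=L/2c
\end{equation}
and record the positions $y_l$ of the atoms. Only the parts of the fields that are antisymmetric in $y$ enter $Q$ and $\vartheta$. We expand them as
\begin{equation}
\theta_a=\sqrt2\sum_{k\ \rm odd}\theta_k\sin\pi ky,\quad
n_a=\sqrt2\sum_{k\ \rm odd}n_k\sin\pi ky .
\end{equation}
After the cut these are normal modes with frequencies $k\omega$, where $\omega=\pi c/L$, so that
\begin{equation}
n_k(t)=n_k(0)\cos k\omega t+\pi k\eta\,\theta_k(0)\sin k\omega t .
\end{equation}
At $t=T$ the cosine vanishes for \emph{all} odd $k$. Because $\sin(\pi k/2)\sin\pi ky=\cos\pi k(\frac12-y)$, summation over $k$ gives $n_a(y,T)=\eta\,\theta_a'(\frac12-y,0)$ for $0<y<\frac12$. Let $\Delta N(z)$ be the number of atoms found within a distance $zL$ of the wall at $y=\frac12$, minus the same number for the other wall. Integrating over $y$ we obtain
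\begin{equation}\label{eq:map}
\Delta N(z)\big|_{t=T}=\eta\,[\theta(z)-\theta(-z)]\big|_{t=0}.
\end{equation}
One image is therefore a projective measurement of the whole antisymmetric phase field. In particular, we may multiply Eq.~(\ref{eq:map}) by $12z/\eta$ and integrate over $0<z<\frac12$, which yields
\begin{equation}\label{eq:Phi}
\Phi\equiv\frac{6}{\eta}\sum_{l=1}^N y_l\,(1-|y_l|)\Big|_{t=T}=Q\big|_{t=0}.
\end{equation}
Equations (\ref{eq:map}) and (\ref{eq:Phi}) are operator identities of the model (\ref{eq:hyd}). They hold for all $\eta$ and $E_\J$ and in every state, thermal states included. The phonons responsible for Eq.~(\ref{eq:old}) add no noise at all.

A finite SNR can thus arise only from physics beyond Eq.~(\ref{eq:hyd}), and to find it we return to Eq.~(\ref{eq:H}). Let $\hat\psi$ be the atomic field, $\hat\rho=\hat\psi^\dag\hat\psi$, and let $\hat P$ be the momentum density. Between the walls $\partial_t\hat\rho=-\partial_x\hat P/m$ and $\partial_t\hat P=-\partial_x\hat\Pi$, with the stress
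\begin{equation}\label{eq:Pi}
\hat\Pi=2\hat h-\hat h_{\rm int}-\partial_x^2\hat\rho/4m .
\end{equation}
Here $\hat h_{\rm int}=\frac\lambda2\hat\psi^\dag\hat\psi^\dag\hat\psi\hat\psi$, and $\hat h=\partial_x\hat\psi^\dag\partial_x\hat\psi/2m+\hat h_{\rm int}$ is the energy density. Integration by parts gives $Q=\int dy\,w\,\theta'$ with $w=6(\frac14-y^2)$. The microscopic form of $Q$ is therefore the weighted current $\hat Q=\rho^{-1}\int dx\,w\hat P$. We continue $w$ to all $y$ by $w(y+1)=-w(y)$ and define, with $\tau=ct/L$,
\begin{eqnarray}
F(y,\tau)&=&\tfrac12[w(y-\tau)-w(y+\tau)],\nonumber\\
G(y,\tau)&=&\tfrac12[w(y-\tau)+w(y+\tau)] .
\end{eqnarray}
These functions satisfy $\partial_\tau F=-G'$ and $\partial_\tau G=-F'$, and $G$ vanishes at the walls. At $\tau=0$ we have $F=0$ and $G=w$. At $\tau=\frac12$ we have $F=6y(1-|y|)$ and $G=0$. Hence the operator $\int dx\,(F\hat\rho/\eta+G\hat P/\rho)$ equals $\hat Q$ at $t=0$ and $\Phi$ at $t=T$. We differentiate it in time, use the two conservation laws and integrate by parts. The terms containing $\hat P$ cancel because $\eta=\rho/mc$, leaving
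\begin{equation}\label{eq:exact}
\Phi-\hat Q=\frac1N\int_0^T\!dt\int dx\,G'\hat R,\qquad \hat R=\hat\Pi-mc^2\hat\rho .
\end{equation}
This identity is exact for any $N$ and $\lambda$. A constant in $\hat R$ does not contribute, since $\int dy\,G'=0$. The derivative of the pressure with respect to the density is $mc^2$, so $\hat R$ is just the part of the stress that linear hydrodynamics omits.

We evaluate the variance $\sigma^2$ of Eq.~(\ref{eq:exact}) at zero temperature, for $\eta\gg1$ and large $N$, with $\alpha$ and $\delta\phi$ at most of order unity. It is dominated by the creation of pairs of quasiparticles with wave numbers $\kappa\sim1/\xi$ and total wave number of order $1/L$. There are about $L/\xi$ such modes, and they are in their ground state for either state of the qubit. The densities $\hat h$ and $\hat\rho$ obey continuity equations, so their amplitudes for creating such a pair carry an extra factor $1/\kappa L$ and can be dropped. According to Eq.~(\ref{eq:Pi}) we may then replace $\hat R$ by $-\lambda\,\delta\hat\rho^2/2$. In the bulk
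\begin{equation}
\delta\hat\rho=\sum_{j\geq1}\sqrt{\frac{\rho\kappa_j^2}{mL{\cal E}_j}}\;u_j(y)\,\frac{b_j+b_j^\dag}{\sqrt2},
\end{equation}
where $u_j=\sqrt2\cos\pi j(y+\frac12)$, $\kappa_j=\pi j/L$, and ${\cal E}_j=c\kappa_j(1+\kappa_j^2\xi^2/4)^{1/2}$ is the Bogoliubov energy. Smooth $G'$ couples only modes with $j'\simeq j$. The time integral oscillates at the high frequency $2{\cal E}_j$ and is given by its end points. Only $t=0$ contributes, because $G'=0$ at $t=T$. As a result
\begin{equation}
\Phi-\hat Q\simeq-\frac{i}{2N}\sum_{j,j'}\frac{w'_{jj'}}{4+\kappa_j^2\xi^2}\,b_j^\dag b_{j'}^\dag+{\rm h.c.},
\end{equation}
with $w'_{jj'}=\int dy\,u_jw'u_{j'}$. For $j\gg1$ completeness gives $\sum_{j'}(w'_{jj'})^2=\int dy\,w'^2=12$. The variance is therefore
\begin{equation}\label{eq:pair}
\frac{12}{2N^2}\,\frac{L}{\pi}\int_0^\infty\!\frac{d\kappa}{(4+\kappa^2\xi^2)^2}
=\frac{3L}{16N^2\xi}=\frac{3}{16N\eta}.
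\end{equation}
Higher orders of the Bogoliubov expansion correct it by a relative amount $\O(1/\eta)$.

The remaining contributions are smaller by a power of $N$, and power counting suffices for them. We put $\mu=\xi/L$, use the zero-point variances $\av{\theta_k^2}\sim1/\eta k$ and $\av{n_k^2}\sim\eta k$, and cut off sums at $k\sim1/\mu$. First, dispersion changes the rotation angle of mode $k$ by $\sim\mu^2k^3$. This mode has weight $\sim k^{-2}$ in $Q$, which gives a variance $\eta^{-1}\sum_kk^{-5}\min(1,\mu^4k^6)\sim\mu^{8/3}/\eta$. Second, within $\xi$ of a wall $\hat R$ has a linear part of order $mc^2\delta\hat\rho$. It contributes $\sim N^{-1}\int d\tau\,G'n$, taken at the wall. The time integral suppresses mode $k$ by $1/k$, so the variance is $N^{-2}\sum_k\eta/k\sim\eta\ln N/N^2$. Third, the long-wave quadratic part of $\hat R$ contributes $\mu\int d\tau\,dy\,G'(\theta'^2+n^2/2\eta^2)$. The sound wave launched by the qubit is piecewise constant, with Fourier amplitudes $\sim Q/k$. Its cross term with the zero-point phonons has variance $\mu^2Q^2\sum_k1/\eta k\sim\eta Q^2\ln N/N^2$. Pairs of co-propagating phonons give $(\mu/\eta)^2\sum_{k,k'}kk'/(k+k')^4\sim\ln N/N^2$. Terms proportional to $Q$ itself are not noise, and merely rescale the signal by $1+\O(\mu)$. Altogether
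\begin{equation}\label{eq:sigma}
\sigma^2=\frac{3}{16N\eta}\Big[1+\O\Big(\frac1\eta\Big)\Big]+\O\Big(\frac{\eta\ln N}{N^2}\Big).
\end{equation}
The mean of $\Phi$ differs by $\delta\phi$ between the two wells. For $N\gg\eta^2\ln N$ we thus arrive at
\begin{equation}\label{eq:SNR}
\mathrm{SNR}=\frac{\delta\phi^2}{\sigma^2}\simeq\frac{16}{3}\,N\eta\,\delta\phi^2 .
\end{equation}

Equation~(\ref{eq:SNR}) is our main result. Like Eq.~(\ref{eq:old}), it is a leading-order Bogoliubov result for ideal detection of the atoms, but it is larger by a factor of order $N$. For smaller rings, $\eta\ll N\lesssim\eta^2\ln N$, Eq.~(\ref{eq:sigma}) still gives a gain of order $(L/\xi)^2/\ln N$. At fixed density and coupling the noise of the TOF signal is independent of the size of the ring, whereas $\sigma^2$ tends to zero as the ring grows. The interaction strength alone therefore sets no limit on the precision of a phase measurement.

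Neither SNR includes the spread of the phase within each qubit state. Once the detector noise is gone, this spread decides how often a single run gives the wrong answer. We now bound that probability in the model (\ref{eq:hyd}), making no adiabatic or semiclassical approximation. The symmetric modes decouple and carry no information. We keep an arbitrary finite number of antisymmetric modes and set $q_k=(\eta L/c)^{1/2}\theta_k$. Their Hamiltonian is
\begin{equation}\label{eq:Ha}
\hat H_a=\frac12\sum_{k\ \rm odd}\big(-\partial_{q_k}^2+k^2\omega^2q_k^2\big)+E_\J\cos(a\cdot q),
\end{equation}
where $a_k^2=8\omega/\pi\eta$. Its ground state $\psi_0$, of energy $E_0$, is positive and even under $q\to-q$. Let $\psi_1$ be the lowest odd state, chosen real, with energy $E_0+\Delta$. Let $E_0+\Delta_2$ be the lowest even excited level. In the two-state regime $\Delta$ is the tunnel splitting, and $\Delta_2$ is of the order of the oscillation frequency in a well.

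The two current states are $\psi_\pm=(\psi_0\pm\psi_1)/\sqrt2$, which we take to be equally likely. By Eq.~(\ref{eq:map}) the image supplies the value of $q$. The best decision is to choose the state with the larger $\psi_\pm^2(q)$, i.e., to use $s(q)={\rm sign}\,\psi_1(q)$. In the adiabatic limit this is simply the sign of $\Phi$. The error probability is
\begin{equation}\label{eq:eps}
\epsilon=\frac12\int dq\,\min(\psi_+^2,\psi_-^2)=\frac12\Big(1-\int dq\,\psi_0|\psi_1|\Big).
\end{equation}
Any other signal that is a function of the phase field, with or without independent noise, can be generated from our outcome. Its error is therefore at least $\epsilon$. This applies, in the hydrodynamic limit, to TOF images and to interference with a reference cloud.

An upper bound on $\epsilon$ follows from an argument familiar in the theory of metastable Markov processes \cite{Davies}. The function $|\psi_1|$ is normalized and even, and has the same mean energy as $\psi_1$. Its weight outside the ground state is $1-(1-2\epsilon)^2$, and each even excited state costs at least $\Delta_2$. Consequently
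\begin{equation}\label{eq:upper}
\epsilon(1-\epsilon)\le\frac{\Delta}{4\Delta_2}.
\end{equation}

For the opposite bound we smooth the decision function in imaginary time, as in Ledoux's proof of Buser's inequality \cite{Ledoux}. Let ${\cal K}(q,q')$ be the kernel of $e^{-t(\hat H_a-E_0)}$, with $t\ge1/\omega$. Then ${\cal P}(q'|q)={\cal K}(q,q')\psi_0(q')/\psi_0(q)$ is a probability distribution in $q'$. We denote the mean of $s(q')$ in this distribution by $g(q)$, so that $|g|\le1$, and we write $\|\cdot\|$ for the root-mean-square with weight $\psi_0^2$. The state $s\psi_0$ has overlap $1-2\epsilon$ with $\psi_1$, and weight at most $4\epsilon$ on all other eigenstates. Since $g\psi_0=e^{-t(\hat H_a-E_0)}s\psi_0$,
\begin{equation}\label{eq:norms}
\|g\|\ge(1-2\epsilon)e^{-t\Delta},\qquad \|g-s\|\le t\Delta+2\sqrt\epsilon .
\end{equation}
The state $g\psi_0$ is odd, so the variational principle gives
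\begin{equation}\label{eq:var}
\sqrt{2\Delta}\,\|g\|\le\|\nabla g\| .
\end{equation}

It remains to estimate $\nabla g$. By the Feynman-Kac formula \cite{Simon}, ${\cal K}$ is proportional to the harmonic kernel times the average of $\exp[-E_\J\int_0^tdt'\cos a\cdot q(t')]$ over Gaussian paths from $q$ to $q'$. A path depends on $q$ only through its mean, with
\[
\frac{\partial q_k(t')}{\partial q_k}=\frac{\sinh k\omega(t-t')}{\sinh k\omega t}\le e^{-k\omega t'} .
\]
Therefore
\begin{equation}
\partial_{q_k}\ln{\cal K}=-k\omega q_k\coth k\omega t+A_kq_k'+Z_k(q,q'),
\end{equation}
where $A_k=k\omega/\sinh k\omega t$. The length of the vector $Z$ does not exceed
\begin{equation}
B=E_\J\int_0^\infty\!dt'\Big(\sum_{k\ \rm odd}a_k^2e^{-2k\omega t'}\Big)^{1/2},
\end{equation}
with the sum extended to infinity. We use $\sum_{k\ \rm odd}e^{-ku}=1/(2\sinh u)$, $\int_0^\infty du/\sqrt{\sinh u}=\Gamma(\frac14)^2/2\sqrt\pi$ and $E_\J=\alpha\eta\omega/\pi$, and find
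\begin{equation}
B^2=\frac{\Gamma(\frac14)^4}{4\pi^4}\,\alpha^2\eta\,\omega<\frac{3.55}{8}\,\alpha^2\eta\,\omega .
\end{equation}

Now $\nabla g$ is the covariance of $s(q')$ and $\nabla\ln{\cal K}$ in the distribution ${\cal P}$, and terms independent of $q'$ drop out of it. The mean of $|s(q')-g(q)|$ equals $1-g^2$, which is at most $2|s(q)-g(q)|$. The term with $Z$ thus contributes at most $2B\|g-s\|$ to $\|\nabla g\|$. If $q$ is distributed as $\psi_0^2$, then so is $q'$. By the Cauchy-Schwarz inequality the term with $A_k$ contributes at most $(\sum_kA_k^2\av{q_k^2})^{1/2}$. Taking the harmonic ground state as a trial function shows that $E_0\le\sum_kk\omega/2+E_\J$, and hence $k^2\omega^2\av{q_k^2}\le k\omega+4E_\J$. We also have $\sum_{k\ \rm odd}k/\sinh^2k\omega t<6e^{-2\omega t}$ for $\omega t\ge1$. Substitution into Eqs.~(\ref{eq:norms}) and (\ref{eq:var}) gives
\begin{eqnarray}\label{eq:master}
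\sqrt{2\Delta}\,(1-2\epsilon)e^{-t\Delta}&\le&\sqrt{6(\omega+4E_\J)}\,e^{-\omega t}\nonumber\\
&&+\,2B\,(t\Delta+2\sqrt\epsilon).
\end{eqnarray}
For $\Delta<\omega/e$ we choose $e^{-\omega t}=\Delta/\omega$. Every term on the right except $4B\sqrt\epsilon$ is then of order $\Delta\ln(\omega/\Delta)$ or less, and is negligible against $\sqrt\Delta$ when the splitting is small. Together with Eq.~(\ref{eq:upper}) this yields
\begin{equation}\label{eq:both}
\frac{(1-r)\,\Delta}{3.55\,\alpha^2\eta\,\omega}\;\le\;\epsilon\;\le\;\frac{\Delta}{4(1-\epsilon)\Delta_2}.
\end{equation}
For $\alpha,\eta\gtrsim1$ the correction is $r=\O[\alpha\sqrt{\eta\Delta/\omega}\,\ln(\omega/\Delta)]$, which is exponentially small in the tunneling regime. The constants do not depend on the number of modes kept.

According to Eq.~(\ref{eq:both}), the error of the best phase measurement decays with the same exponent as the tunnel splitting. This, rather than Eq.~(\ref{eq:old}), is the intrinsic price of coherent tunneling, and it is the same as for a single particle in a double well. Whenever the doublet is well separated from the higher levels, $\Delta\ll\Delta_2$, the readout is reliable regardless of $\eta$. The lower bound concerns the phase field at a given instant. It can be evaded by deepening the wells before the measurement, as is done for superconducting qubits \cite{Latch}.

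Let us comment on the practical requirements. For $L=100\,\mu$m and $c=2$~mm/s the waiting time is 25~ms. The barrier need not be raised instantly. A current $I\lesssim E_\J$ leaking through it adds $-(2/\eta)\int dt\,F(\frac12,\tau)I$ to Eq.~(\ref{eq:exact}). Since $F(\frac12,\tau)\simeq6\tau$, a ramp of duration $t_r$ changes $\Phi$ only by $\O[\alpha(ct_r/L)^2]$. The demanding step is the imaging, because the signal is an imbalance of about $\eta\,\delta\phi$ atoms. If each atom is detected independently with probability $f$, the variance of the rescaled estimate (\ref{eq:Phi}) acquires the term $6(1-f)N/5f\eta^2$. To improve on Eq.~(\ref{eq:old}) one then needs $1-f\lesssim0.1\,\eta/N$, and to reach Eq.~(\ref{eq:SNR}) the counting must be essentially perfect. This noise is technical. It can be reduced by lowering $\lambda$ at the moment of the cut, because Eq.~(\ref{eq:map}) holds with the values of $\eta$ and $c$ \emph{after} the cut. We have not optimized this variant.

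In summary, cutting a Josephson ring and imaging it half a sound traversal later measures its phase without the zero-point noise that limits the TOF signal. The SNR grows from order $\eta\,\delta\phi^2$ to $(16/3)N\eta\,\delta\phi^2$. Within hydrodynamic theory this readout is optimal among phase measurements, and its single-shot error is fixed by the tunnel splitting up to a non-exponential factor.

It was conjectured in Ref.~\cite{SM} that a limit like Eq.~(\ref{eq:old}) also applies to superconducting flux qubits. A thin superconducting loop with negligible junction capacitance is described by Eq.~(\ref{eq:hyd}), with plasma waves in place of sound \cite{HG}. In that model Eqs.~(\ref{eq:map}) and (\ref{eq:both}) hold unchanged, so the plasma modes impose no such limit in principle. Whether fermionic quasiparticles produce a counterpart of Eq.~(\ref{eq:pair}) remains an open question.

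\end{document}
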